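\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{re}[equation]{Remark}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The $L^p$ range for square roots]{The range of $L^p$ estimates for square roots of elliptic operators having a BMO anti-symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\divg(A\nabla)$ in $\Rn$, where $A$ is real, $\lambda_0\le A^s\le\lambda_0^{-1}$, and the anti-symmetric part $A^a$ lies in BMO. Hofmann, Li, Mayboroda and Pipher proved that $\|\sqrt Lf\|_p\approx\norm{\nabla f}_p$ for $1<p<2+\epsilon$, with an unspecified $\epsilon>0$. We prove this with $\epsilon=2\lambda_0/(1-\lambda_0+108\Lambda)$, where $\Lambda$ is the form bound of $A^a$ on $\dot W^{1,2}$. The range does not depend on the dimension, and for all $\lambda_0$ and $\Lambda$ it is optimal up to the value of the constant $108$. We also show that unbounded coefficients can give a strictly shorter range than the one that holds whenever $|A^a|\le\Lambda$.
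\end{abstract}

\maketitle

\section{Introduction and main results}

A divergence-free drift is the divergence of an anti-symmetric matrix, so it can be moved into the principal part of an elliptic operator. For drifts of critical size this matrix may be unbounded. One is led to operators $L=-\divg(A\nabla)$ in $\Rn$, $n\ge2$, where $A$ is real and its symmetric and anti-symmetric parts satisfy
\begin{equation}\label{ell}
\lambda_0|\xi|^2\le A^s\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2,\qquad \norm{a^a_{ij}}_{BMO}\le\Lambda_0 .
\end{equation}
Their regularity theory was developed in \cite{SSSZ,LP}.

Escauriaza and Hofmann \cite{EH} extended the solution of the Kato problem \cite{AHLMT} to this class. Hofmann, Li, Mayboroda and Pipher \cite{HLMP} then proved
\begin{align}
\|L^{1/2}f\|_p&\lesssim\norm{\nabla f}_p, &&1<p<\infty,\label{direct}\\
\norm{\nabla f}_p&\lesssim\|L^{1/2}f\|_p, &&1<p<2+\epsilon_1.\label{reverse}
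\end{align}
The first range is complete. The number $\epsilon_1=\epsilon_1(n,\lambda_0,\Lambda_0)$ comes from Gehring's lemma and is not quantified. Its size is the subject of this paper.

For bounded coefficients, the range in \eqref{reverse} is governed by the gradient estimate of Meyers \cite{Me}; see \cite{Au,Sh}. When $A^a=0$, the sharp exponent in the plane is $2/(1-\lambda_0)$ \cite{AIS}. Iwaniec and Sbordone \cite{IS} reduced the same statement in higher dimensions to a conjecture on the Beurling--Ahlfors transform, and obtained a dimension-free range that was improved in \cite{Pe}. Agazzi et al.\ \cite{A+} recently proved Iwaniec's conjecture in the plane and announced its extension to all dimensions. These results use pointwise bounds on $A$. For $A^a\in BMO$, F\"oldes and Phan \cite{FP} proved higher integrability and showed that it can fail for large $p$ even if $A^s=I$. Yang, Yang and Yuan \cite{YYY} derived gradient estimates from a reverse H\"older hypothesis or from small oscillation. To our knowledge, the order of the optimal exponent was not known.

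We measure $A^a$ by its \emph{form bound}. Let $\Lambda\ge0$ be any number such that
\begin{equation}\label{form}
\Big|\int_{\Rn}A^a\nabla u\cdot\nabla v\Big|\le\Lambda\norm{\nabla u}_2\norm{\nabla v}_2\qquad\forall\,u,v\in C_0^\infty(\Rn).
\end{equation}
By the div-curl lemma \cite{CLMS} one can take $\Lambda=c_n\Lambda_0$, so \eqref{form} is not an additional hypothesis. Conversely, \eqref{form} forces the drift to lie in $BMO^{-1}$ \cite{MV}. Put
\[
\epsilon_*=\frac{2\lambda_0}{1-\lambda_0+108\Lambda}\in(0,\infty].
\]
Our main results are as follows.

\begin{thm}\label{main}
Assume \eqref{ell} and \eqref{form}, and let $1<p<2+\epsilon_*$. Then $\nabla L^{-1/2}$ is bounded on $L^p$, and $L^{1/2}$ extends to an isomorphism from $\dot W^{1,p}$ onto $L^p$. In particular, $\|L^{1/2}f\|_p\approx\norm{\nabla f}_p$, with constants depending only on $n,p,\lambda_0,\Lambda_0,\Lambda$.
\end{thm}

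\begin{thm}\label{sharp}
Let $n\ge2$, $0<\lambda_0\le1$, $\Lambda\ge0$ and $(\lambda_0,\Lambda)\ne(1,0)$. There is a matrix satisfying \eqref{form}, and \eqref{ell} with $\Lambda_0=\Lambda$, for which the inequality in \eqref{reverse} fails at an exponent
\[
q\le 2+\frac{2\lambda_0}{1-\lambda_0+\frac2\pi\Lambda}.
\]
Its Riesz transform is unbounded on $L^p$ for every $p\ge q$.
\end{thm}

Thus the best $\epsilon_1$ is determined within an absolute factor, uniformly in $n$, $\lambda_0$ and $\Lambda$. For example, it is of order $1/\Lambda$ when $A^s=I$, both for small and for large $\Lambda$. In the parameters of \cite{HLMP}, it lies between
\[
\frac{2\lambda_0}{1-\lambda_0+108c_n\Lambda_0}\qquad\text{and}\qquad\frac{2\lambda_0}{1-\lambda_0+\frac2\pi\Lambda_0}.
\]
For $A^a\in VMO$ we obtain the exact range $1<p<2/(1-\lambda_0)$ (Proposition \ref{vmo}). The square function estimate of \cite{HLMP} that was restricted to $p<2+\epsilon_1$ also extends to the range of Theorem \ref{main} (Proposition \ref{square}).

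We do not determine the exact threshold when $\Lambda>0$, but we disprove the natural guess for it. If $A^s=I$ and $|A^a|\le M$, then \eqref{reverse} holds at $p>2$ as soon as $M<\frac{2(p-1)}{p(p-2)}$; see \cite{AIS} for $n=2$, and Remark \ref{bounded}. One might expect the same with the form bound in place of $M$.

\begin{thm}\label{worse}
For every $n\ge2$ and $p>2$ there is $A=I+A^a$, with $A^a\in BMO$ of form bound strictly less than $\frac{2(p-1)}{p(p-2)}$, for which the inequality in \eqref{reverse} fails.
\end{thm}

Theorem \ref{main} rests on a dimension-free Meyers estimate. For $F\in L^2$, let $u\in\dot W^{1,2}$ solve $\divg(A\nabla u)=\divg F$, and write $HF=\nabla u$.

\begin{thm}\label{hodge}
Assume \eqref{ell} and \eqref{form}. If $|1-2/p|<\lambda_0/(1+108\Lambda)$, then
\[
\norm{HF}_p\le C(p,\lambda_0,\Lambda)\norm F_p\qquad\forall\,F\in L^2\cap L^p.
\]
\end{thm}

For $\Lambda=0$ this is the range conjectured in \cite{IS}, and we claim no novelty in that case. We test the equation with Lipschitz truncations, as in Lewis \cite{Le}, and use the optimal truncation and the pointwise comparison of \cite{A+}. The new ingredient is that the global inequality \eqref{form} localizes to arbitrary open sets at the cost of a factor $3$. This is proved in Section \ref{s:form}. Section \ref{s:hodge} contains the proof of Theorem \ref{hodge}, Section \ref{s:root} treats the square root and square functions, and Section \ref{s:ex} gives the examples. The truncation lemma is in the Appendix.

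\section{Estimates for the anti-symmetric part}\label{s:form}

All operators considered preserve real functions, so functions are real-valued unless stated otherwise. Write
\[
\fb(u,v)=\int A^a\nabla u\cdot\nabla v,\qquad \fa(u,v)=\int A^s\nabla u\cdot\nabla v+\fb(u,v).
\]
These integrals converge absolutely for compactly supported Lipschitz functions, and \eqref{form} holds for such functions by mollification. Both forms extend by continuity to $\dot W^{1,2}$, and $\fb(u,u)=0$.

For $1<r<\infty$ let $X_r=\{u\in\dot W^{1,2}:\nabla u\in L^r\}$, with norm $\norm{\nabla u}_2+\norm{\nabla u}_r$. The space $C_0^\infty$ is dense in $X_r$. The div-curl lemma \cite{CLMS} gives
\begin{equation}\label{clms}
|\fb(u,v)|\le c_{n,r}\Lambda_0\norm{\nabla u}_r\norm{\nabla v}_{r'}\qquad(u\in X_r,\ v\in X_{r'}).
\end{equation}
We use \eqref{clms} only qualitatively. The quantitative input is the next lemma.

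\begin{lem}\label{local}
Let $h$ and $w$ be Lipschitz with compact support. Then
\[
|\fb(h,w)|\le3\Lambda\norm{\nabla h}_2\norm{\nabla w}_{L^2(\{h\ne0\})}.
\]
\end{lem}

\begin{proof}
Suppose first that $h\ge0$. Let $\psi(y)=y^2e^{-y}$. Then
\[
\int_0^\infty\psi\psi'\,\frac{dy}y=\frac18,\qquad\int_0^\infty(\psi')^2\,\frac{dy}y=\int_0^\infty\psi^2\,\frac{dy}y=\frac38 .
\]
For $s>0$, the functions
\[
f_s=s\,\psi(h/s)\cos(w/s),\qquad g_s=s\,\psi(h/s)\sin(w/s)
\]
are Lipschitz with compact support. With $\psi$ and $\psi'$ evaluated at $h/s$, the chain rule and anti-symmetry give
\[
A^a\nabla f_s\cdot\nabla g_s=\psi\psi'\,A^a\nabla h\cdot\nabla w,\qquad
|\nabla f_s|^2+|\nabla g_s|^2=(\psi')^2|\nabla h|^2+\psi^2|\nabla w|^2 .
\]
All these expressions vanish where $h=0$. By \eqref{form},
\[
\Big|\int\psi\psi'\,A^a\nabla h\cdot\nabla w\Big|\le\frac\Lambda2\int\big((\psi')^2|\nabla h|^2+\psi^2|\nabla w|^2\big).
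\]
Integrate against $ds/s$ and use Fubini's theorem. Since $\nabla h=0$ a.e.\ on $\{h=0\}$, we obtain
\[
|\fb(h,w)|\le\frac{3\Lambda}2\int_{\{h\ne0\}}\big(|\nabla h|^2+|\nabla w|^2\big).
\]
For general $h$, add these inequalities for $h_+$ and $h_-$. Finally, replace $w$ by $\kappa w$ and optimize over $\kappa>0$.
\end{proof}

For $u\in C_0^\infty$ and $t>0$, let $w_t$ be the $L^2$ projection of $u$ onto the set of $t$-Lipschitz functions in $L^2$, and let $O_t=\{w_t\ne u\}$. The properties of $w_t$ are listed in Lemma \ref{trunc}.

\begin{lem}\label{error}
For $1<r<2$,
\[
\int_0^\infty|\fb(u,w_t)|\,t^{r-3}dt\le\frac{27\Lambda}{r-1}\int_0^\infty|O_t|\,t^{r-1}dt<\infty .
\]
\end{lem}

\begin{proof}
The last integral is finite, because $|O_t|\le\norm{\nabla u}_1/t$ and $O_t$ is empty for large $t$. Put $h_s=w_{2s}-w_s$. Then $|\nabla h_s|\le3s$ and $\{h_s\ne0\}\subset O_s\cup O_{2s}$. Also $u-w_t=\sum_{k\ge0}h_{2^kt}$, and this sum is finite. By Lemma \ref{local},
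\[
|\fb(u,w_t)|=|\fb(u-w_t,w_t)|\le9\Lambda t^2\sum_{k\ge0}2^k\big(|O_{2^kt}|+|O_{2^{k+1}t}|\big).
\]
Integrating against $t^{r-3}dt$ gives the assertion with the constant $9\Lambda(1+2^{-r})/(1-2^{1-r})$. It remains to note that $1+2^{-r}\le3/2$ and $1-2^{1-r}\ge(r-1)/2$.
\end{proof}

\section{$L^p$ theory for the Hodge projection}\label{s:hodge}

We begin with an a priori estimate below the exponent $2$.

\begin{prop}\label{apriori}
Let $1<r<2$ and $\delta=2/r-1$, and suppose that $K:=\lambda_0/\delta>1+108\Lambda$. If $u\in C_0^\infty$ and $F\in L^2\cap L^r$ satisfy $\fa(u,v)=\int F\cdot\nabla v$ for all $v\in\dot W^{1,2}$, then
\[
\norm{\nabla u}_r\le C(r,\lambda_0,\Lambda)\norm F_r .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: constants.} Set
\[
\tau=\frac{K+1}2>1,\qquad\alpha=\tau-\frac{27\Lambda}{r-1},\qquad\gamma=\frac{\lambda_0}{(\tau-\lambda_0)^2},\qquad\rho=\alpha(1-\delta).
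\]
Since $\lambda_0=K\delta$ and $K\delta^2\le1$, we have $\tau-K\delta^2\ge\frac K2(1-\delta^2)$. Therefore
\[
\tau-\frac{\delta}{\gamma(1-\delta)^2}=\frac{(K-\tau)(\tau-K\delta^2)}{K(1-\delta)^2}\ge\frac{K-1}4\cdot\frac{1+\delta}{1-\delta}=\frac{K-1}{4(r-1)}>\frac{27\Lambda}{r-1}.
\]
Hence $\gamma\alpha(1-\delta)^2>\delta$. This gives $\alpha>0$ and $\alpha<\rho+\gamma\rho^2$, so that
\begin{equation}\label{gap}
\rho':=\frac{\alpha+\gamma\rho^2}{1+2\gamma\rho}<\rho .
\end{equation}

\textbf{Step 2: testing the equation.} Put
\[
E=\nabla u,\qquad B=A^sE-F,\qquad X=|\tau E-B|,\qquad Y=B\cdot E .
\]
The equation with $v=w_t$, together with Lemma \ref{trunc}(iii), gives
\[
\int\big(B\cdot\nabla w_t-\tau\nabla w_t\cdot(E-\nabla w_t)\big)\le|\fb(u,w_t)|.
\]
Off $O_t$ we have $\nabla w_t=E$, and the integrand equals $Y$. On $O_t$ we have $|\nabla w_t|=t$, and the integrand is at least $\tau t^2-Xt$. Thus
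\begin{equation}\label{test}
\int_{O_t^c}Y+\int_{O_t}(\alpha t^2-Xt)\le|\fb(u,w_t)|-\frac{27\Lambda}{r-1}\,t^2|O_t| .
\end{equation}

At each point we have $\alpha|E|^2-X|E|\le\tau|E|^2-(\tau E-B)\cdot E=Y$. So the quadratic equation $\alpha N^2-XN=Y$ has real roots, and its larger root $N$ satisfies $|E|\le N\lesssim|E|+|F|$. Define
\[
\ell_t=\alpha t^2-Xt\quad\text{if }t<N,\qquad \ell_t=Y\quad\text{if }t\ge N .
\]
Then $\ell_t\le\alpha t^2-Xt$ everywhere. By convexity in $t$, we also have $\ell_t\le Y$ wherever $|E|\le t$, and in particular a.e.\ off $O_t$. Hence $\int\ell_t\,dx$ is at most the left side of \eqref{test}.

\textbf{Step 3: integration in $t$.} This step follows the passage from \v Sver\'ak's function to Burkholder's function in \cite{BM}. By \eqref{test} and Lemma \ref{error},
\[
\int_0^\infty\!\!\int\ell_t\,dx\,t^{r-3}dt\le0 .
\]
Fubini's theorem applies, since $\int_0^\infty|\ell_t|t^{r-3}dt\lesssim(|E|+|F|)^r$. Using $Y=\alpha N^2-XN$, we compute
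\[
\int_0^\infty\ell_t\,t^{r-3}dt=\frac{2\alpha N^r}{r(2-r)}-\frac{XN^{r-1}}{(r-1)(2-r)} .
\]
As $2(r-1)/r=1-\delta$, it follows that $\rho\int N^r\le\int XN^{r-1}$. By H\"older's inequality,
\begin{equation}\label{NX}
\rho\norm N_r\le\norm X_r .
\end{equation}

\textbf{Step 4: ellipticity.} Let $X_0=|\tau E-A^sE|$ and $Y_0=A^sE\cdot E$. By \eqref{ell},
\begin{equation}\label{Kell}
|A^sE|^2+|E|^2\le(\lambda_0+\lambda_0^{-1})Y_0,\qquad\lambda_0|E|^2\le Y_0 .
\end{equation}
Since $\tau\ge1$, these imply
\[
X_0^2\le(\tau^2-1)|E|^2+(\lambda_0+\lambda_0^{-1}-2\tau)Y_0\le Y_0/\gamma .
\]
Now $|X-X_0|\le|F|$ and $|Y-Y_0|\le|F|N$. Using also $X_0^2\ge2\rho X_0N-\rho^2N^2$, we get
\[
\alpha N^2=Y+XN\ge(1+2\gamma\rho)X_0N-\gamma\rho^2N^2-2|F|N .
\]
Thus $X_0\le\rho'N+2|F|$ where $N>0$. Where $N=0$ we have $E=0$, so the same inequality holds. Therefore $X\le\rho'N+3|F|$. By \eqref{gap} and \eqref{NX},
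\[
\norm{\nabla u}_r\le\norm N_r\le\frac3{\rho-\rho'}\norm F_r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
The case $p=2$ is the Lax--Milgram lemma. The adjoint $H^*$ is the operator $H$ for $A^{\intercal}$, which satisfies the same hypotheses. So we may assume that $p=r<2$.

Define $T$ on $\dot W^{1,2}$ by $\int\nabla Tu\cdot\nabla v=\fa(u,v)$. Let $P$ be the orthogonal projection of $L^2$ onto gradients. It is bounded on $L^r$ and $L^{r'}$, so \eqref{clms} and duality show that $T$ is bounded on $X_r$.

Proposition \ref{apriori} extends to $u\in X_r$. Indeed, take $u_k\in C_0^\infty$ converging to $u$ in $X_r$, and apply it to $u_k$ with the data $F+\nabla T(u_k-u)$.

The matrices $(1-s)I+sA$, $0\le s\le1$, satisfy \eqref{ell} and \eqref{form} with the same constants. Hence the operators $(1-s)I+sT$ are uniformly bounded below on $X_r$. By the method of continuity, $T$ maps $X_r$ onto itself. Given $F\in L^2\cap L^r$, we can therefore find $u\in X_r$ with $\nabla Tu=PF$. Then $HF=\nabla u$, and the extended proposition gives the estimate.
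\end{proof}

\begin{re}\label{bounded}
\normalfont The proof uses the bounded part $A^s$ only through \eqref{Kell}, and not through its symmetry. If $A=I+A^a$ with $|A^a|\le M$, then $A/\sqrt{1+M^2}$ and its transpose satisfy \eqref{Kell} with $\lambda_0^{-1}=M+\sqrt{1+M^2}$. Running the proof with this matrix and $\fb=0$, we find that $H$ is bounded on $L^p$ for $|1-2/p|<\sqrt{1+M^2}-M$. For $p>2$ this condition reads $M<\frac{2(p-1)}{p(p-2)}$, and Lemma \ref{transfer} below then gives \eqref{reverse}.
\end{re}

\section{$L^p$ theory for the square root and square functions}\label{s:root}

We use the following results of \cite{EH,HLMP}, valid for both $L$ and $L^*$.
\begin{enumerate}
\item $L^{1/2}$ extends to an isomorphism from $\dot W^{1,2}$ onto $L^2$, and $\fa(u,v)=\int L^{1/2}u\,(L^*)^{1/2}v$.
\item Inequality \eqref{direct} holds for $f\in X_p$, $1<p<\infty$.
\item $\nabla L^{-1/2}$ is bounded on $L^p$ for $1<p\le2$.
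\end{enumerate}
The next duality argument is standard; compare \cite{Au,AC}.

\begin{lem}\label{transfer}
Let $p>2$. If $H$ is bounded on $L^p$, then so is $\nabla L^{-1/2}$.
\end{lem}

\begin{proof}
Let $g\in L^2\cap L^p$, $f=L^{-1/2}g$ and $G\in C_0^\infty(\Rn;\Rn)$. Define $v$ by $\nabla v=H^*G$. Then $\norm{\nabla v}_{p'}\lesssim\norm G_{p'}$. By (1) and (2),
\[
\Big|\int\nabla f\cdot G\Big|=|\fa(f,v)|\le\norm g_p\|(L^*)^{1/2}v\|_{p'}\lesssim\norm g_p\norm G_{p'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p>2$, the condition $p<2+\epsilon_*$ is equivalent to $1-2/p<\lambda_0/(1+108\Lambda)$. So the Riesz transform is bounded for $1<p<2+\epsilon_*$, by Theorem \ref{hodge}, Lemma \ref{transfer} and (3). With (2), this shows that $L^{1/2}$ maps $X_p$ onto $L^2\cap L^p$, and that $\|L^{1/2}f\|_p\approx\norm{\nabla f}_p$ on $X_p$. These spaces are dense in $\dot W^{1,p}$ and $L^p$ respectively, and the theorem follows.
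\end{proof}

A smooth compactly supported change of $A^a$ does not affect the range that we obtain. We write $VMO$ for the closure of $C_0^\infty$ in $BMO$.

\begin{prop}\label{vmo}
Let $D$ be a smooth, compactly supported, anti-symmetric matrix, and suppose that \eqref{form} holds for $A^a-D$. Then the conclusions of Theorem \ref{main} hold, with constants depending also on $D$. In particular, if $A^a\in VMO$, they hold for $1<p<2/(1-\lambda_0)$, and this range is optimal.
\end{prop}

\begin{proof}
Let $2<p<2+\epsilon_*$. By Lemma \ref{transfer}, it suffices to bound $H$ on $L^p$. Let $H_1$ be the corresponding operator for $A-D$. It is bounded on $L^s$ for $p'\le s\le p$. Fix a ball $B\supset\supp D$.

If $G\in L^2$ is supported in $B$, then $H^*G=H_1^*(G+DH^*G)$, and the argument of $H_1^*$ is supported in $B$. Hence $\norm{H^*G}_{p'}\lesssim\norm G_2$. By duality, $\nabla u=HF$ satisfies $\norm{\nabla u}_{L^2(B)}\lesssim\norm F_p$.

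The field $b_j=\sum_i\partial_iD_{ij}$ is divergence-free, so $\divg(D\nabla u)=\divg((u-u_B)b)$, where $u_B$ is the mean of $u$ on $B$. Thus
\[
\nabla u=H_1F-H_1\big((u-u_B)b\big).
\]
By the Sobolev--Poincar\'e inequality, this formula upgrades a bound $\norm{\nabla u}_{L^s(B)}\lesssim\norm F_p$ from $s$ to $s_1$, where $1/s_1=\max(1/p,\,1/s-1/(2n))$. After finitely many steps we reach $p$. The same formula then gives $\norm{\nabla u}_p\lesssim\norm F_p$.

If $A^a\in VMO$, the form bound of $A^a-D$ can be made arbitrarily small, by \eqref{clms}. Optimality is Theorem \ref{sharp} with $\Lambda=0$, where the example has $A^a=0$.
\end{proof}

\begin{prop}\label{square}
For $1<p<2+\epsilon_*$ and $f\in W^{1,2}\cap W^{1,p}$,
\[
\norm{\Big(\int_0^\infty|t^2\nabla Le^{-t^2L}f|^2\frac{dt}t\Big)^{1/2}}_p\lesssim\norm{\nabla f}_p .
\]
\end{prop}

\begin{proof}
It is proved in \cite[Section 5]{HLMP} that $\varphi_t=t^3L^2e^{-t^2L}f$ satisfies
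\[
\Big\|\Big(\int_0^\infty|\varphi_t|^2\frac{dt}t\Big)^{1/2}\Big\|_p\lesssim\norm{\nabla f}_p\qquad(1<p<\infty).
\]
The formula $L^{1/2}=\pi^{-1/2}\int_0^\infty Le^{-sL}s^{-1/2}ds$ gives
\[
g_t:=t^2L^{3/2}e^{-t^2L}f=\pi^{-1/2}\int_1^\infty\varphi_{t\sqrt s}\,\frac{ds}{s^{3/2}(s-1)^{1/2}} .
\]
By Minkowski's inequality, $g_t$ satisfies the same estimate as $\varphi_t$. Since $t^2\nabla Le^{-t^2L}f=\nabla L^{-1/2}g_t$, the result follows from Theorem \ref{main} and the Marcinkiewicz--Zygmund extension of $\nabla L^{-1/2}$ to Hilbert-valued functions.
\end{proof}

\section{Sharpness}\label{s:ex}

Both examples are planar. Let $J$ be the rotation by $\pi/2$.

\begin{lem}\label{reduce}
Let $p>2$, and let $A_2$ satisfy \eqref{ell} and \eqref{form} in $\R^2$. Suppose there are compactly supported Lipschitz functions $f_k$ and fields $F_k\in L^2\cap L^p$ such that
\[
\divg(A_2\nabla f_k)=\divg F_k,\qquad\norm{\nabla f_k}_p/\norm{F_k}_p\to\infty .
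\]
Then $A=A_2\oplus I_{n-2}$ satisfies \eqref{ell} and \eqref{form} with the same constants, and the inequality in \eqref{reverse} fails for $A$ at $p$.
\end{lem}

\begin{proof}
The constants are unchanged by Fubini's theorem. If $n\ge3$, replace $f_k$ and $F_k$ by $f_k(x')\eta(x'')$ and $(\eta F_k,f_k\nabla\eta)$. Here $\eta\in C_0^\infty(\R^{n-2})$ is dilated so that $\norm{\nabla\eta}_p/\norm\eta_p$ is small enough, depending on $k$. The new pairs have the same properties in $\Rn$. For $g\in L^2\cap L^{p'}$, results (1) and (3) of Section \ref{s:root} give
\[
\Big|\int L^{1/2}f_k\;g\Big|=\Big|\int F_k\cdot\nabla(L^*)^{-1/2}g\Big|\lesssim\norm{F_k}_p\norm g_{p'} .
\]
Hence $\|L^{1/2}f_k\|_p\lesssim\norm{F_k}_p$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
We combine the radial example of Meyers \cite{Me} with a four-quadrant pattern like that of Piccinini and Spagnolo \cite{PS}; see also \cite{FP}. In polar coordinates $(\varrho,\theta)$, let
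\[
A_2=\lambda_0^{-1}e_\varrho\otimes e_\varrho+\lambda_0\,e_\theta\otimes e_\theta+dJ,\qquad d=\Lambda\operatorname{sgn}(x_1x_2).
\]
The form bound and the BMO seminorm of $dJ$ are at most $\Lambda$. Put
\[
\beta=\tfrac2\pi\arccot\Lambda\in(0,1],\qquad\phi(\theta)=\sin\big(\beta(\tfrac\pi2-|\theta|)\big)\quad(|\theta|\le\pi),
\]
and $u=\varrho^{\lambda_0\beta}\phi(\theta)$. Then
\[
A_2\nabla u=\varrho^{\lambda_0\beta-1}\big[(\beta\phi-d\phi')e_\varrho+\lambda_0(\phi'+\beta d\phi)e_\theta\big].
\]
This field is divergence-free in each quadrant, because $\phi''+\beta^2\phi=0$. Its normal component is continuous across the vertical axis, where $\phi=0$. It vanishes on both sides of the horizontal axis, because $\cot(\beta\pi/2)=\Lambda$. The flux through small circles about the origin tends to zero. So $\divg(A_2\nabla u)=0$ in $\R^2$. Moreover $|\nabla u|\approx\varrho^{-2/q}$, where $q=2/(1-\lambda_0\beta)$.

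Let $\chi\in C_0^\infty(\R^2)$ equal $1$ near the origin. The function $g=A_2\nabla u\cdot\nabla\chi$ is bounded, compactly supported and of mean zero. Hence
\[
\divg\big(A_2\nabla(\chi u)\big)=\divg\Phi,\qquad\Phi=uA_2\nabla\chi+\nabla\Delta^{-1}g\in L^2\cap L^\infty .
\]
By homogeneity, $f_k=(\chi(x)-\chi(kx))u$ solves the equation with $F_k=\Phi-k^{2/q}\Phi(k\,\cdot)$. We have $\norm{F_k}_q\le2\norm\Phi_q$, whereas $\norm{\nabla f_k}_q^q\gtrsim\log k$ for large $k$. By Lemma \ref{reduce}, the inequality in \eqref{reverse} fails at $q$. So the Riesz transform is unbounded on $L^q$, and by interpolation it is unbounded on $L^p$ for $p\ge q$.

Finally, with $x=\arccot\Lambda$, we have $\frac{d}{d\Lambda}\beta^{-1}=\frac\pi2(\frac{\sin x}x)^2\ge\frac2\pi$. Thus $\beta^{-1}\ge1+\frac2\pi\Lambda$. Since $q-2=2\lambda_0/(\beta^{-1}-\lambda_0)$, the stated bound on $q$ follows.\qed

\subsection{Proof of Theorem \ref{worse}}
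We use a staircase laminate, a device going back to Faraco \cite{Fa}. Here the direction of lamination turns steadily while the anti-symmetric part drifts to infinity. Put
\[
\sigma=\frac1p,\qquad\mu=\sigma(1-\sigma),\qquad a=\sqrt{1-4\mu^2},\qquad\Lambda_p=\frac{\mu\,(1+(1-\mu)^2)}{a\,(1-2\sigma)} .
\]
Since $0<\mu<1/4$, we have $2a\ge2-6\mu^2>1+(1-\mu)^2$. Therefore
\begin{equation}\label{strict}
\Lambda_p<\frac{2\mu}{1-2\sigma}=\frac{2(p-1)}{p(p-2)} .
\end{equation}
Let $\nu(s)=(\cos\mu s,\sin\mu s)$ and $\nu^\perp=J\nu$. Write $B_r$ for the disc of radius $r$ about the origin.

Fix $T\ge1$ and a large integer $N$, and set $h=T/N$ and $s_k=kh$. Choose $\Pi_0\in C_0^\infty(B_1)$ with $0\le\Pi_0\le1$ and $|B_1\cap\{\Pi_0\ne1\}|\le h$. Choose a smooth $1$-periodic function $\chi$ with values in $[0,1]$ and mean $1-h$, such that $\{0<\chi<1\}$ has measure at most $h/N$ in each period. For $1\le k\le N$ define
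\[
\chi_k(x)=\chi\big(\nu(s_k)\cdot x/\eps_k\big),\qquad\Pi_k=\Pi_{k-1}\chi_k,
\]
where $\eps_1,\eps_2,\dots$ are chosen successively, each sufficiently small. Finally, put
\[
d_0=\sum_{k=1}^N(\Pi_{k-1}-\Pi_k)(1-as_k)-aT\,\Pi_N,\qquad d=\Lambda_pd_0 .
\]
Constants written $C_T$ may depend on $p$ and $T$; those written $C$ depend only on $p$.

\textbf{Step 1: an inequality in one period.} For $\xi\in\mathbb C^2$ let $j(\xi)=2\operatorname{Im}(\xi_1\bar\xi_2)$. This quantity is invariant under rotations. The matrix $d_0J$ has form bound at most $M$ exactly when $\int\big(M|\nabla w|^2+d_0\,j(\nabla w)\big)\ge0$ for all complex-valued $w\in C_0^\infty$.

Let $y=2\mu/(1+a)$ and $m(s)=\sqrt a\,(\nu(s)+y\nu^\perp(s))$. Then $|m|^2=2a/(1+a)\le1$. Set
\[
Q_s(\xi)=|m(s)\cdot\xi|^2-as\,j(\xi),\qquad R_s(\xi)=|\xi|^2+(1-as)\,j(\xi).
\]
We claim that for every complex-valued $\varphi\in L^2(0,1)$ of mean zero, with $\nu=\nu(s)$,
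\begin{equation}\label{cell}
\int_0^1\big[\chi\,Q_s(\xi+\varphi\nu)+(1-\chi)R_s(\xi+\varphi\nu)\big]dz\ge Q_{s-h}(\xi)-Ch^2|\xi|^2 .
\end{equation}
Use coordinates in the frame $(\nu,\nu^\perp)$. We have $\int_0^1j(\xi+\varphi\nu)\,dz=j(\xi)$ and $|\xi|^2+j(\xi)=|\xi_1+i\xi_2|^2$. So the left side of \eqref{cell}, plus $as\,j(\xi)$, equals
\[
\int_0^1\big[\chi a\,|\xi_1+\varphi+y\xi_2|^2+(1-\chi)|\xi_1+\varphi+i\xi_2|^2\big]dz .
\]
By the Cauchy--Schwarz inequality, this is at least
\[
\frac{|\xi_1+((1-h)y+ih)\xi_2|^2}{(1-h)/a+h}=a\big(1+h(1-a)\big)|\xi_1+(1-h)y\xi_2|^2+ah\,j(\xi)+O(h^2)|\xi|^2 .
\]
On the other hand,
\[
m(s-h)\cdot\xi=\sqrt a\,\big((1+h\mu y)\xi_1+(y-h\mu)\xi_2\big)+O(h^2)|\xi| .
\]
Since $2\mu y=1-a$ and $y(1+a)=2\mu$, the first term in the expansion above equals $|m(s-h)\cdot\xi|^2+O(h^2)|\xi|^2$. This proves \eqref{cell}.

\textbf{Step 2: the form bound.} Let $C$ be the constant in \eqref{cell}, and put
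\[
\mathcal Q_k(x,\xi)=(1-\Pi_0)|\xi|^2+\sum_{i=1}^k(\Pi_{i-1}-\Pi_i)R_{s_i}(\xi)+\Pi_kQ_{s_k}(\xi).
\]
We show by induction that, for all sufficiently small $\eps_k$,
\begin{equation}\label{induct}
\int\mathcal Q_k(x,\nabla w)\ge-k(C+1)h^2\norm{\nabla w}_2^2\qquad\forall\,w\in\dot W^{1,2}(\R^2;\mathbb C).
\end{equation}
For $k=0$ the integrand is non-negative. Suppose that \eqref{induct} holds for $k-1$ and fails for $k$ along a sequence $\eps_k=\eps\to0$, with functions $w_\eps$ normalized by $\norm{\nabla w_\eps}_2=1$.

Pass to a subsequence along which $\nabla w_\eps\rightharpoonup\nabla w$, and along which $\nabla w_\eps$ two-scale converges \cite{Al} in the fast variable $z=\nu(s_k)\cdot x/\eps$. The two-scale limit has the form $\nabla w+\varphi(x,z)\nu(s_k)$, where $\varphi$ has mean zero in $z$. The function
\[
\kappa=-a\sum_{i<k}(\Pi_{i-1}-\Pi_i)s_i-a\,\Pi_{k-1}s_k\in C_0^\infty
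\]
does not depend on $\eps$, and $\mathcal Q_k-\kappa j$ is pointwise non-negative. The integral of this non-negative form is lower semicontinuous under two-scale convergence. Also $\int\kappa\,j(\nabla w_\eps)\to\int\kappa\,j(\nabla w)$, by the weak continuity of Jacobians.

Now apply \eqref{cell} to the terms that contain $\chi_k$. The other terms do not decrease when $\varphi\nu$ is added and the result is averaged in $z$. Since $\norm{\nabla w}_2\le1$, we obtain
\[
\liminf_{\eps\to0}\int\mathcal Q_k(x,\nabla w_\eps)\ge\int\mathcal Q_{k-1}(x,\nabla w)-Ch^2\ge-k(C+1)h^2+h^2 .
\]
This is a contradiction, and \eqref{induct} follows. Because $|m|\le1$, we have $\mathcal Q_N(x,\xi)\le|\xi|^2+d_0\,j(\xi)$. Hence $dJ$ has form bound at most $\Lambda_p(1+(C+1)Th)$.

\textbf{Step 3: approximate solutions.} Let $c=a\Lambda_p$, and define
\begin{gather*}
U(s)=e^{\sigma s}(-\sigma\nu+\mu\nu^\perp),\qquad
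W(s)=e^{\sigma s}\big(-\mu(1-\mu)\nu+(c-\sigma(1-\mu))\nu^\perp\big),\\
V(s)=\Lambda_p(1-as)JU(s)+W(s).
\end{gather*}
Differentiating, and using $c(1-2\sigma)=\mu+\mu(1-\mu)^2$, we find
\[
U'=-(\sigma^2+\mu^2)e^{\sigma s}\nu,\qquad W'-cJU=W-U+U'=e^{\sigma s}\big(c-\sigma(1-\mu)-\mu\big)\nu^\perp .
\]
Thus $U'$ is parallel to $\nu$, $V'$ is parallel to $\nu^\perp$, and
\begin{equation}\label{law}
V-V'=\big(I+\Lambda_p(1-as)J\big)(U-U') .
\end{equation}

Fix $u_0,v_0\in C_0^\infty(B_2)$, depending only on $p$, with $\nabla u_0=U(0)$ and $J\nabla v_0=V(0)$ on $B_1$. Put
\[
E=(1-\Pi_0)\nabla u_0+\sum_{k=1}^N(\Pi_{k-1}-\Pi_k)(U-U')(s_k)+\Pi_NU(T).
\]
Define $\widetilde E$ in the same way, with $J\nabla v_0$ and $V$ in place of $\nabla u_0$ and $U$. By telescoping and Taylor's formula,
\[
\Big|E-\nabla u_0-\sum_{k=1}^N\Pi_{k-1}(\chi_k-1+h)U'(s_k)\Big|\le C_Th .
\]
Let $\Xi$ be a periodic primitive of $\chi-1+h$. The $k$th term of the last sum is the gradient of
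\[
\eps_k\,\Pi_{k-1}\,\Xi\big(\nu(s_k)\cdot x/\eps_k\big)\,U'(s_k)\cdot\nu(s_k),
\]
up to an error that tends to zero uniformly with $\eps_k$. So there is $u\in C_0^\infty(B_2)$ with $|\nabla u-E|\le C_Th$. In the same way there is $v\in C_0^\infty(B_2)$ with $|J\nabla v-\widetilde E|\le C_Th$. Then
\[
F:=(I+dJ)\nabla u-J\nabla v\qquad\text{satisfies}\qquad\divg\big((I+dJ)\nabla u\big)=\divg F .
\]

For small $\eps_k$, the following two statements hold. First, $\int\Pi_k=(1-h)^k\int\Pi_0+O(h/N)$ for every $k$. Second, outside a subset of $B_1$ of measure at most $Ch$, we have $\Pi_0=1$ and every $\chi_k$ equals $0$ or $1$. On the exceptional set, all the fields are bounded by $C_T$.

On the rest of $B_1$, \eqref{law} gives $|F|\le C_Th$ where $\Pi_N=0$. Where $\Pi_N=1$, the field $F$ is within $C_Th$ of $(U-\Lambda_pJU-W)(T)$, which has size at most $Ce^{\sigma T}$. Outside $B_1$ we have $|F|\le C$. Since $\sigma p=1$ and $|U-U'|\ge\mu e^{\sigma s}$, we conclude that
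\[
\norm F_p^p\le C+Ce^T(1-h)^N+C_Th,\qquad
\norm{\nabla u}_p^p\ge C^{-1}\sum_{k=1}^Nh(1-h)^{k-1}e^{kh}-C_Th .
\]
Taking $N$ large in terms of $T$, we get $\norm F_p\le C$ and $\norm{\nabla u}_p^p\ge T/C$.

\textbf{Step 4: a single operator.} By \eqref{strict}, we may fix $\Lambda'$ strictly between $\Lambda_p$ and $\frac{2(p-1)}{p(p-2)}$. Steps 2 and 3 with $T=k$ give triples $(d_k,u_k,F_k)$, supported in $B_2$, such that $d_kJ$ has form bound at most $\Lambda'$ and $\norm{\nabla u_k}_p/\norm{F_k}_p\to\infty$.

Take disjoint unit discs $B(x_k,1)$ and a large integer $M$. Translate and rescale the $k$th triple so that it is supported in $B(x_k,2^{-M})$, and let $d=\sum_kd_k$. Let $w\in C_0^\infty(\R^2;\mathbb C)$. One of the $M$ dyadic annuli between $B(x_k,2^{-M})$ and $\partial B(x_k,1)$ carries at most a fraction $1/M$ of $\int_{B(x_k,1)}|\nabla w|^2$. Subtract from $w$ its mean on that annulus, and cut off there. By Poincar\'e's inequality, we obtain $w_k\in C_0^\infty$ with
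\[
\nabla w_k=\nabla w\ \text{ on }\supp d_k,\qquad\norm{\nabla w_k}_2^2\le\Big(1+\frac CM\Big)\int_{B(x_k,1)}|\nabla w|^2 .
\]
Summing in $k$, we see that $dJ$ has form bound at most $(1+C/M)\Lambda'$. For large $M$ this is less than $\frac{2(p-1)}{p(p-2)}$. In the plane, form boundedness of $dJ$ implies $d\in BMO$ \cite{MV}. The rescaled pairs $(u_k,F_k)$ solve the equation for $A_2=I+dJ$, and Lemma \ref{reduce} completes the proof.\qed

\appendix
\section{Lipschitz truncation}

The following lemma is the whole-space version of the projection lemma in \cite[Section 2]{A+}, which is stated on the two-dimensional torus. We include the proof, which is essentially theirs.

\begin{lem}\label{trunc}
Let $u\in C_0^\infty(\Rn)$ and $t>0$. Let $w_t$ be the $L^2$ projection of $u$ onto the closed convex set $\mathcal C_t=\{w\in L^2:|\nabla w|\le t\}$, and let $O_t=\{w_t\ne u\}$.
\begin{enumerate}
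\item[(i)] $w_t$ has compact support, $w_t=u$ for $t\ge\norm{\nabla u}_\infty$, and $w_t(x)$ is continuous in $(t,x)$.
\item[(ii)] $|\nabla w_t|=t$ a.e.\ on $O_t$, and $\nabla w_t=\nabla u$ a.e.\ off $O_t$.
\item[(iii)] $\int\nabla w_t\cdot(\nabla u-\nabla w_t)\ge0$. Consequently $t|O_t|\le\norm{\nabla u}_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $g=(\norm u_\infty-t\dist(\cdot,\supp u))_+$ is $t$-Lipschitz, has compact support, and dominates $|u|$. The function $\max(-g,\min(w_t,g))$ belongs to $\mathcal C_t$ and is pointwise at least as close to $u$ as $w_t$ is. By uniqueness of the projection, $|w_t|\le g$. The second assertion is clear. Since $w_t/t$ is the projection of $u/t$ onto $\mathcal C_1$, it depends continuously on $t$ in $L^2$. The Lipschitz bound then gives joint continuity.

(ii) Write $w=w_t$ and $h=u-w$. The projection satisfies
\begin{equation}\label{vi}
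\int h\,(\xi-w)\le0\qquad\forall\,\xi\in\mathcal C_t .
\end{equation}
We have $\nabla h=0$ a.e.\ on $\{h=0\}$. Suppose that $h(x_0)>0$ and that $w$ is differentiable at $x_0$ with $|\nabla w(x_0)|<t$. On a small ball $B$ centered at $x_0$ we have $h>0$ and $|w(x)-w(x_0)|\le t'|x-x_0|$, for some $t'<t$. For small $\eta>0$, the cone $c(x)=w(x_0)+\eta-t|x-x_0|$ lies below $w$ near $\partial B$. The function equal to $\max(w,c)$ in $B$ and to $w$ elsewhere belongs to $\mathcal C_t$ and contradicts \eqref{vi}. The case $h(x_0)<0$ is symmetric.

(iii) Apply \eqref{vi} to $\xi=w(\cdot\pm se_i)$ and add the two inequalities. After a change of variables,
\[
\int\big(h(x+se_i)-h(x)\big)\big(w(x+se_i)-w(x)\big)\,dx\ge0 .
\]
Divide by $s^2$, let $s\to0$, and sum over $i$. This gives the first assertion. With (ii), it yields $t^2|O_t|\le\int_{O_t}\nabla w\cdot\nabla u\le t\norm{\nabla u}_1$.
\end{proof}

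\end{document}
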